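\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\fosp}{{\mathfrak{osp}}}
\newcommand{\cK}{{\mathcal{K}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{The Range of the Universal Polynomial $\fso$ Weight System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazarian and Yang constructed a weight system $w_\fso$ with values in a polynomial ring in infinitely many variables, and showed by a computation in degree~$7$ that it cannot be induced from the universal $\fgl$ weight system. We determine which polynomials are values of $w_\fso$ on primitive elements of degree~$n$, up to polynomially many linear conditions. The range has dimension asymptotic to $\frac{3^{1/4}}{2\pi}n^{-1/4}e^{\pi\sqrt{n/3}}$, and asymptotically all of it is attained on the kernel of~$w_\fgl$. Up to polynomially many, the only weight systems on primitive elements common to the two series are the planar ones.

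For $w_\fgl$ we find the range on primitive elements exactly, in every degree. Its dimension is asymptotic to a quarter of the number of partitions of~$n$, which closes the gap between the lower and upper bounds of Dasbach.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weight systems and primitive elements}
We work over $\C$ and follow the terminology of~\cite{CDM}. Let $A=\bigoplus A_n$ be the Hopf algebra of chord diagrams modulo the $4$-term relations. It is a polynomial algebra over its space of primitive elements $P=\bigoplus P_n$, so a multiplicative weight system is determined by its restriction to~$P$. For $n\ge2$, the dimension of $P_n$ is the number of independent primitive Vassiliev invariants of order exactly~$n$. It has been computed for $n\le12$, see~\cite{Kn}.

A weight system is \emph{induced} from a polynomial-valued weight system $w$ if it has the form $\varphi\circ w$ for a linear function~$\varphi$. Thus $\dim w(P_n)$ counts the primitive invariants of order~$n$ carried by~$w$.

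\subsection{Universal polynomial weight systems}
Yang~\cite{Y} combined the weight systems of the Lie algebras $\fgl(N)$ into one multiplicative weight system $w_\fgl$ with values in $\C[C_0,C_1,C_2,\dots]$. The main theorem of Kazarian and Yang \cite[Theorems 2.3 and 3.1]{KY} does the same for the other classical series. It provides a multiplicative weight system
$$
w_\fso\colon A\to\C[C_0,C_2,C_4,\dots]
$$
that specializes to those of $\fso(N)$, $\fsp(2M)$ and $\fosp(N|2M)$. It is defined on all permutations by a recurrence rule. When $C_0$ is sent to $N$ and the other $C_k$ to the Casimir elements of $\fso(N)$, its value on $s\in S(m)$ becomes
\begin{equation}\label{eq:perm}
\sum_{i_1,\dots,i_m=1}^N X_{i_1i_{s(1)}}\cdots X_{i_mi_{s(m)}},
\qquad X_{ij}=E_{ij}-E_{\bar j\bar i},\quad \bar i=N+1-i .
\end{equation}
In \cite[Sec.~4]{KY} an element of $A_7$ is found by computer on which $w_\fgl$ vanishes and $w_\fso$ does not. This leaves two questions. Which polynomials are values of $w_\fso$? How much of $w_\fso$ is independent of $w_\fgl$?

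\subsection{Earlier results}
Let $p(n)$ be the number of partitions of~$n$. Following Chmutov and Duzhin~\cite{CD}, Dasbach~\cite{Da} studied the leading terms of the $\fgl(N)$ weight system on planar diagrams. He obtained for $\dim w_\fgl(P_n)$ a lower bound of order $p(n)/\sqrt n$ and the upper bound $n^2p(n)$. His lower bound is also the best one for $\dim P_n$ that we know of. Lanina, Sleptsov and Tselousov~\cite{LST1,LST2} derived constraints on the values of the $\fsl(N)$ weight system from symmetries of the colored HOMFLY polynomial, and tabulated the primitive values up to order~$11$.

For the standard representations, where the dimensions grow linearly in~$n$, the comparison of $\fgl$ with $\fso$ was completed by Lieberum~\cite{Li}. The invariants common to the HOMFLY and Kauffman polynomials are spanned by the coefficients of the Jones polynomial and of one further polynomial, the leading term in~$N$. Leading terms of $w_\fso$ are studied in~\cite{LY}. Elements of the kernel of the $\fsl(N)$ weight system are constructed in~\cite{KLS} with the help of Vogel's algebra~\cite{Vo}.

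\subsection{Results of the paper}
We answer both questions for primitive elements, that is, for all representations at once. In Sec.~2 we state the results and pass from Casimir elements to invariant polynomials. Theorem~\ref{th:so} says that the values of $w_\fso$ on $P_n\cap\ker w_\fgl$ fill an explicit space of polynomials, apart from polynomially many linear conditions. In Sec.~3 we find the range of $w_\fgl$ on $P_n$ exactly. In Sec.~4 we use this to prove Theorem~\ref{th:so}. Sec.~5 compares the formulas with known tables. The Appendix recalls how Vogel's ladders act.

\section{Ranges of the universal weight systems}

\subsection{Statement of the theorems}
Put $\deg C_k=k+1$, and let $R_m\subset\C[C_0,C_2,C_4,\dots]$ be the space of polynomials of degree at most~$m$. The number of monomials of degree $m$ is the number $q(m)$ of partitions of $m$ into odd parts. Since $q(m)\sim e^{\pi\sqrt{m/3}}/(4\cdot3^{1/4}m^{3/4})$, see~\cite{HR}, we have
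$$
\dim R_m=q(0)+\dots+q(m)\sim\frac{3^{1/4}}{2\pi}\,m^{-1/4}e^{\pi\sqrt{m/3}} .
$$
Let $p(m;F)$ be the number of partitions of $m$ into at most $F$ parts, which is zero for $m<0$, and set
$$
\rho(n)=\sum_{F\ge3,\ F\equiv n\ (\mathrm{mod}\ 2)}p\Bigl(\frac{n+2-F-2^{F-1}}2;\,F\Bigr).
$$

\begin{theorem}\label{th:so}
There is a constant $\kappa$ such that the following holds for $n\ge2$.

1. We have $w_\fso(P_n)\subset R_{n+2}$ and $w_\fso(P_n\cap\ker w_\fgl)\subset R_{n+1}$.

2. The codimension of $w_\fso(P_n\cap\ker w_\fgl)$ in $R_{n+1}$ is $O(n^\kappa)$.

3. The codimension of $w_\fso(P_n)$ in $R_{n+2}$ is $\rho(n)+O(n^\kappa)$, and $\rho(n)=n^{(1+o(1))\log_2n}$.

In particular,
$$
\dim w_\fso(P_n)\sim\dim w_\fso(P_n\cap\ker w_\fgl)\sim\frac{3^{1/4}}{2\pi}\,n^{-1/4}e^{\pi\sqrt{n/3}} .
$$
\end{theorem}

The $\rho(n)$ relations in part~3 are described explicitly in Proposition~\ref{pr:planar}. Call a linear function on $P_n$ \emph{planar} if it equals $\varphi\circ w_\fso$ with $\varphi$ vanishing on $R_{n+1}$.

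\begin{corollary}\label{co:common}
The space of linear functions on $P_n$ induced from both $w_\fgl$ and $w_\fso$ contains the planar ones as a subspace of codimension $O(n^\kappa)$. Its dimension is $q(n+2)-\rho(n)+O(n^\kappa)$, which is asymptotically the fraction $\pi/(2\sqrt{3n})$ of $\dim w_\fso(P_n)$.
\end{corollary}

Let $\pi_F(u)$ be the number of partitions of $u$ with all parts in $\{2,\dots,F\}$.

\begin{theorem}\label{th:gl}
For every $n\ge2$,
\begin{equation}\label{eq:gldim}
\dim w_\fgl(P_n)=\sum_{u,F}\pi_F(u)-\begin{cases}(n-2)/2,&n\text{ even},\\0,&n\text{ odd},\end{cases}
\end{equation}
where the sum is over even $u\ge2$ and over $F\ge2$ with $F\equiv n\pmod 2$ and $u+F\le n+2$. This number is asymptotic to $p(n)/4$.
\end{theorem}

The range itself is given in Theorem~\ref{th:range}. Dasbach's lower bound corresponds to the terms with $u+F=n+2$. The two theorems together give
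$$
\dim P_n\ge\dim w_\fgl(P_n)+\dim R_{n+1}-O(n^\kappa),
$$
and, up to the error term, this is exactly what the two universal weight systems detect.

The proofs go as follows. The value of either weight system on a Jacobi diagram is a sum over surfaces. For $\fgl$ we use ladders to raise the genus while keeping the leading term, and this yields all values allowed by a few symmetries. For $\fso$ we prescribe the leading term by means of graphs with a unique minimal embedding in a surface with one, two or three crosscaps. We then cancel the $\fgl$ value using the first result, and reach all other degrees by inserting two of Vogel's ladders.

\subsection{Passing to invariant polynomials}
We recall some facts from~\cite{BN} and \cite[Ch.~5 and~6]{CDM}. Let $B_{\ell,u}$ be the space of connected open Jacobi diagrams with $\ell$ loops and $u$ legs, modulo AS and IHX. For $n\ge2$, averaging over the orders of the legs on the circle is an isomorphism
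$$
\chi\colon\bigoplus_{\ell,u\ge1,\ \ell+u-1=n}B_{\ell,u}\longrightarrow P_n .
$$
Let $\fg$ be $\fgl(N)$ or $\fso(N)$, with the form $\tr(YZ)$. For $\fso(N)$ it suffices to take $N$ even and large. Putting the same $X\in\fg$ on all legs of $D\in B_{\ell,u}$ and contracting gives an invariant polynomial $W_\fg(D)$ of degree $u$ in~$X$. The value of the $\fg$ weight system on $\chi(D)$ is the image of $W_\fg(D)$ under the injective symmetrization map $S(\fg)\to U\fg$. Rescaling the form changes this by a nonzero factor depending only on $\ell$ and~$u$.

Put $t_k=\tr X^k$, so that $t_0=N$. A monomial $t_{k_1}\cdots t_{k_F}$ has \emph{weight} $k_1+\dots+k_F$ and \emph{length}~$F$; factors $t_0$ count towards the length. The length of a polynomial is the largest length of its monomials. By the state sums recalled below, the values for all $N$ are given by polynomials
$$
W_\fgl(D)\in\C[t_0,t_1,t_2,\dots],\qquad W_\fso(D)\in\C[t_0,t_2,t_4,\dots]
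$$
of weight~$u$. They are unique, because any finite set of the variables other than $t_0$ is algebraically independent for large~$N$. Hence $w_\fgl\circ\chi$ and $W_\fgl$ have the same kernel, and this kernel is the sum of its intersections with the spaces $B_{\ell,u}$.

Define a linear map $\sigma$ by sending $t_0^at_{k_1}\cdots t_{k_r}$, with all $k_i$ even and positive, to $C_0^a$ times the mean value of $w_\fso$ on the permutations with cycle lengths $k_1,\dots,k_r$. By~\eqref{eq:perm}, $\sigma$ specializes to the symmetrization map, up to rescaling the form. So for $D\in B_{\ell,u}$ the polynomial $w_\fso(\chi(D))$ equals $\sigma(W_\fso(D))$ times a nonzero factor depending only on $\ell$ and~$u$.

\begin{lemma}\label{le:sigma}
The map $\sigma$ takes the span of the monomials with $\text{weight}+\text{length}\le m$ isomorphically onto~$R_m$.
\end{lemma}

\begin{proof}
Give $C_k$ weight $k$, and let $s\in S(m)$ have $r$ cycles. By the recurrence rule \cite[Definition~2.2]{KY}, transposing two neighbouring vertices changes $w_\fso(s)$ by a combination of values on graphs with $m-1$ vertices and at most $r+1$ cycles. Here a cycle without vertices stands for a factor~$C_0$. Such transpositions turn $s$ into a concatenation of standard cycles. They also turn a standard cycle of odd length into its reverse, which has the opposite value. So twice the value on an odd cycle is a combination of correction terms.

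By induction on $m$, the polynomial $w_\fso(s)$ has degree at most $m+r$ and weight at most~$m$. If the cycle lengths $k_i$ are even, it equals $C_{k_1}\cdots C_{k_r}$ plus terms of smaller weight. Thus $\sigma$ respects the two filtrations and is unitriangular.
\end{proof}

\subsection{State sums}
The following description is due to Bar-Natan~\cite{BN}. We allow arbitrary elements of $\fg$ on the legs.

The tensor at a trivalent vertex is $\tr(XYZ)-\tr(XZY)$. Choosing one term, that is, a cyclic order, at every vertex thickens the diagram to an oriented surface. We call its boundary components \emph{faces}. For $\fgl(N)$ such a state contributes, with a sign, the product over the faces of the trace of the product of the matrices met along the face.

The algebra $\fso(N)$ is the fixed subalgebra of the isometric automorphism $\theta(E_{ij})=-E_{\bar j\bar i}$ of $\fgl(N)$. To get its value we put $(1+\theta)/2$ on every edge joining trivalent vertices. A state now also includes the set of edges carrying $\theta$, and these edges receive a half twist. A \emph{flip} reverses the order at one vertex and applies $\theta$ to its three edges. It changes neither the surface nor the contribution, since $\theta$ is an automorphism fixing the elements on the legs.

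A state with $F$ faces on a connected diagram with $\ell$ loops gives a closed surface of Euler characteristic $F+1-\ell$. So $F\le\ell+1$. In the orientable case $F\equiv\ell+1\pmod2$, and in the nonorientable case $F\le\ell$. The surface is orientable exactly when flips can remove all twists, which happens for the fraction $2^{-\ell}$ of all sets of twists. Therefore
\begin{equation}\label{eq:compare}
(\fso\text{ value})=2^{-\ell}(\fgl\text{ value})+(\text{contributions of states with at most $\ell$ faces}).
\end{equation}
In particular, $W_\fgl(D)$ and $W_\fso(D)$ have length at most $\ell+1$. The part of length $\ell+1$ of $W_\fso(D)$ is $2^{-\ell}$ times that of $W_\fgl(D)$, with $t_k$ set to zero for odd~$k$.

For polynomials in $z_1,\dots,z_F$ we use the linear map
$$
\langle z_1^{k_1}\cdots z_F^{k_F}\rangle=t_{k_1}\cdots t_{k_F}.
$$
It identifies symmetric polynomials with combinations of monomials of length~$F$. In formulas for $\fso$ we set $t_k=0$ for odd~$k$.

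\section{The range of $w_\fgl$}

\subsection{Conditions on the values}
Let $\partial$ be the derivation with $\partial t_k=kt_{k-1}$. Let $T_{\ell,u}$ be the space of polynomials of weight $u$ killed by $\partial$ whose monomials have length $F\le\ell+1$, $F\equiv\ell+1\pmod 2$. Its part of length $F$ consists of the $\langle\Phi\rangle$ with $\Phi$ symmetric, translation invariant and of degree~$u$. This part has dimension $\pi_F(u)$, and it is zero for $F=1$. Let $\varepsilon$ be the evaluation $t_0=0$, $t_1=t_2=\dots=1$.

\begin{theorem}\label{th:range}
Let $\ell,u\ge1$. If $u$ is odd, then $W_\fgl(B_{\ell,u})=0$. If $u$ is even, then
$$
W_\fgl(B_{\ell,u})=\begin{cases}T_{\ell,u},&\ell=1\text{ or }\ell\text{ even},\\
T_{\ell,u}\cap\ker\varepsilon,&\ell\ge3\text{ odd}.\end{cases}
$$
\end{theorem}

The necessity of these conditions is known; we recall the reasons. Each leg is attached to a trivalent vertex, so $W_\fgl(D)$ is unchanged when a scalar matrix is added to~$X$. This gives $\partial W_\fgl(D)=0$. Invariance under $\theta$ gives $W_\fgl(D)=(-1)^uW_\fgl(D)$.

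The state sum is also valid for $\fgl(1|1)$, with supertraces, and at $X=\mathrm{diag}(1,0)$ it gives $\varepsilon(W_\fgl(D))$. This vanishes for $\ell\ge2$, cf.~\cite{FKV,Va}. Indeed, the structure tensor of $\fgl(1|1)$ is a combination of permutations of $I\otimes E_{12}\otimes E_{21}$, and the identity matrix $I$ is orthogonal to all three factors. So a nonzero value requires a leg at each of the $u+2\ell-2$ trivalent vertices, which forces $\ell\le1$.

\subsection{Two-pole diagrams}
A \emph{two-pole diagram} is a connected open diagram with two distinguished legs, an input and an output. Putting $X=\mathrm{diag}(x_1,\dots,x_N)$ on the other legs gives an operator on~$\fg$. It commutes with the Cartan subalgebra, so it preserves that subalgebra and acts on each root vector by a scalar. For the root vector $E_{ij}\in\fgl(N)$ set
$$
v=\frac{x_i-x_j}2,\qquad y_l=\frac{x_i+x_j}2-x_l,\qquad M_k=\sum_{l=1}^Ny_l^k .
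$$
Note that $y_i=-v$, $y_j=v$ and $M_0=N$. Each $M_k$ is a polynomial in $x_i,x_j$ and the $t_m$, linear in the latter.

Let $\cK_L$ be the space of polynomials in $v,M_0,M_1,\dots$ that occur, for all $N$, as the scalar of a linear combination of two-pole diagrams with $L$ loops. Composition gives $\cK_L\cK_{L'}\subset\cK_{L+L'}$, and the operator $\frac12\ad X$ gives $v\in\cK_0$. Joining the two poles adds a loop and takes the trace. Since $\ad X$ kills the Cartan subalgebra, we obtain:
\begin{equation}\label{eq:close}
\text{if $v^2K\in\cK_{\ell-1}$ has degree $u$ in $X$, then }\sum_{i,j}v^2K\in W_\fgl(B_{\ell,u}),
\end{equation}
provided the operator realizing $v^2K$ has a factor $\ad X$ or otherwise vanishes on the Cartan subalgebra. All the operators that we close up will have this property.

We also use Vogel's ladders. By Proposition~\ref{pr:ladder}, for every odd $L$ one can replace a trivalent vertex by a three-legged diagram with $L$ loops so that the $\fgl$ value is multiplied by $c_L^\fgl(N)$. This is an odd polynomial of degree at most $L$ with nonzero linear term. Such insertions were used in the same way in~\cite{Li}. The diagram for $c_L^\fgl\,v$ acts as a multiple of $\ad X$.

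For odd $a,b\ge1$ put
$$
O_{ab}=M_aM_b-4v^{a+b}.
$$

\begin{lemma}\label{le:gen}
We have $N\in\cK_1$, and for all $m\ge0$
$$
vN\in\cK_{2m+1},\qquad M_k\in\cK_{2m+1}\quad(k\ge2\text{ even}),\qquad N^2\in\cK_{2m+2},\qquad O_{ab}\in\cK_{2m+2}.
$$
The element $vN$ is realized by a multiple of $\ad X$.
\end{lemma}

\begin{proof}
Let $\{e_\alpha\}$, $\{e^\alpha\}$ be dual bases of $\fg=\fgl(N)$. Let $\mu\colon\fg\otimes\fg\to\fg$ be the bracket, and put
$$
\mu^*(Y)=\sum[Y,e_\alpha]\otimes e^\alpha,\qquad
\Psi=\sum\ad e_\alpha\otimes\ad e^\alpha,\qquad
U=\tfrac12(\ad X\otimes1-1\otimes\ad X).
$$
The operator $\mu U^b\Psi^hU^a\mu^*$ comes from a combination of two-pole diagrams with $h+1$ loops. We compute its scalar on $E_{ij}$, $i\ne j$. We have
$$
\mu^*E_{ij}=\sum_l(E_{il}\otimes E_{lj}-E_{lj}\otimes E_{il}),
$$
and $U$ acts on the two tensors under the sum by $y_l$ and $-y_l$. So for even $k$ the scalar of $\mu U^k\mu^*$ is $2M_k$. In particular $N\in\cK_1$.

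\emph{Multiples of $N$.} Suppose $K\in\cK_L$ is realized by diagrams that each have a trivalent vertex. We claim that $NK\in\cK_{L+L'}$ for all odd~$L'$, and argue by induction on~$L'$. We know that $c^\fgl_{L'}K\in\cK_{L+L'}$. For odd $e$ with $3\le e\le L'$, induction gives
$$
N^eK=N^{e-1}\cdot NK\in\cK_{e-1}\cK_{L+L'-e+1}\subset\cK_{L+L'}.
$$
The linear term of $c^\fgl_{L'}$ is nonzero, so the claim follows. Taking $K=v$ and $K=N$ proves the statements on $vN$ and~$N^2$. For $K=v$ all operators used are multiples of $\ad X$. It also follows that
\begin{equation}\label{eq:vN}
vN^e\in\cK_L\quad\text{whenever }1\le e\le L,\ e\equiv L\pmod 2 .
\end{equation}

\emph{Ladders.} Let $a,b$ be odd, and let $G_h\in\cK_{h+1}$ be the scalar of $\mu U^b\Psi^hU^a\mu^*$. Put
$$
s_l=E_{il}\otimes E_{lj}+E_{lj}\otimes E_{il},\qquad r_l=E_{ll}\otimes E_{ij}+E_{ij}\otimes E_{ll},
$$
$$
s=\sum y_l^as_l,\qquad r=\sum y_l^ar_l,\qquad s_*=\sum s_l,\qquad r_*=\sum r_l .
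$$
Then $U^a\mu^*E_{ij}=s$. For arbitrary indices,
$$
\Psi(E_{ij}\otimes E_{kl})=E_{kj}\otimes E_{il}+E_{il}\otimes E_{kj}
-\delta_{il}\sum_mE_{mj}\otimes E_{km}-\delta_{jk}\sum_mE_{im}\otimes E_{ml}.
$$
This gives $\Psi s_l=2r_l-s_*$ and $\Psi r_l=2s_l-(\delta_{il}+\delta_{jl})s_*$. Since $y_i^a+y_j^a=0$, we get
$$
\Psi s=2r-M_as_*,\qquad\Psi r=2s,\qquad\Psi s_*=2r_*-Ns_*,\qquad\Psi r_*=0 .
$$
The map $\mu U^b$ sends $s_l$ to $2y_l^bE_{ij}$ and $r_l$ to $2v^b(\delta_{jl}-\delta_{il})E_{ij}$. So it sends $s,r,s_*,r_*$ to $E_{ij}$ times $2M_{a+b}$, $4v^{a+b}$, $2M_b$, $0$, respectively. Therefore
\begin{equation}\label{eq:G}
G_0=2M_{a+b},\qquad G_1=-2O_{ab},\qquad G_{h+2}=4G_h-2(-N)^{h+1}(O_{ab}+4v^{a+b}).
\end{equation}

We prove $O_{ab}\in\cK_{2m+2}$ by induction on~$m$. By~\eqref{eq:G}, the difference $G_{2m+1}-4^mG_1$ is a combination of $N^eO_{ab}$ and $v^{a+b}N^e$ with $e$ even, $2\le e\le2m$. The former lie in $\cK_e\cK_{2m+2-e}$ by induction, and the latter lie in $\cK_{2m+2}$ by~\eqref{eq:vN}. Hence $G_1\in\cK_{2m+2}$.

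Likewise, $G_{2m}-4^mG_0$ is a combination of $N^eO_{ab}$ and $v^{a+b}N^e$ with $e$ odd, $1\le e\le2m-1$. All these lie in $\cK_{2m+1}$. Hence $M_{a+b}\in\cK_{2m+1}$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:range} and~\ref{th:gl}}
Let $u\ge2$ be even, and let $\Phi$ be a translation invariant polynomial of degree $u$ in $z_1,\dots,z_F$. It lies in the ideal generated by the differences $z_a-z_b$ in the ring of translation invariant polynomials. As $\langle\,\cdot\,\rangle$ is invariant under permutations of the variables, $\langle\Phi\rangle=\langle(z_1-z_2)\Phi_1\rangle$ with $\Phi_1$ translation invariant. Only the part of $\Phi_1$ that is antisymmetric in $z_1,z_2$ contributes. So
$$
\langle\Phi\rangle=\langle(z_1-z_2)^2\Phi_2\rangle
$$
with $\Phi_2$ translation invariant and symmetric in $z_1,z_2$.

Write $\Phi_2$ in the variables $(z_1-z_2)/2$ and $(z_1+z_2)/2-z_a$, $a\ge3$. It is even in the first variable, and hence has even total degree in the others. Thus $\langle\Phi\rangle$ is a linear combination of expressions
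\begin{equation}\label{eq:span}
\sum_{i,j}v^{2e+2}M_{k_1}\cdots M_{k_{F-2}},\qquad e\ge0,\quad k_1+\dots+k_{F-2}\text{ even}.
\end{equation}

Now let $Q\in T_{\ell,u}$. Apply~\eqref{eq:span} to each of its components, group the $M_k$ with odd $k$ in pairs, and substitute $M_aM_b=O_{ab}+4v^{a+b}$. We obtain
$$
Q=\sum_{i,j}v^2\bigl(\gamma v^{u-2}+K\bigr),\qquad\gamma\in\C .
$$
Here $K$ is a combination, with coefficients in $\C[v^2]$, of nonempty products of the $O_{ab}$ and of the $M_k$ with even~$k$. Count each $M_k$ once and each $O_{ab}$ twice. Then the number of factors in each product is at most $\ell-1$ and has the parity of $\ell-1$. For even $\ell$ the empty product does not arise, so $\gamma=0$.

By Lemma~\ref{le:gen}, $v^2K\in\cK_{\ell-1}$. Indeed, the missing loops are even in number and can all be assigned to one factor of the product, using one $v$ if that factor is~$N$. A factor $v$ remains, so \eqref{eq:close} applies. It shows that $Q\in W_\fgl(B_{\ell,u})$ whenever $\gamma=0$. For $\ell=1$ we have $K=0$, and $Q$ is a multiple of the value of the wheel.

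It remains to express $\gamma$ for odd $\ell\ge3$. The closure of $v^2K$ is a value on $B_{\ell,u}$, so $\varepsilon$ vanishes on it. Also
$$
\varepsilon\langle(z_1-z_2)^u\rangle=\sum_{k=1}^{u-1}(-1)^k\binom uk=-2 .
$$
Hence $\varepsilon(Q)=-2^{1-u}\gamma$. So $\varepsilon(Q)=0$ implies $\gamma=0$, and Theorem~\ref{th:range} is proved. The same formula shows that $\varepsilon$ is nonzero on $T_{\ell,u}$ for odd~$\ell$. Summing the dimensions over $u$, with $\ell=n+1-u$, gives~\eqref{eq:gldim}.

For the asymptotics, add a part $F$ to a partition counted by $\pi_F(u)$. Up to $O(n)$, the number~\eqref{eq:gldim} then counts partitions without parts~$1$, of size at most $n+2$, whose size and largest part both have the parity of~$n$.

There are $p(m)$ partitions without parts $1$ of size at most~$m$. Divide them into four classes by the parities of the size and of the largest part. Increasing the largest part by $1$ is an injection that changes both parities. Adding a part $3$, when the largest part is at least $3$, is an injection that changes only the first. So any two classes differ in cardinality by at most $p(m+4)-p(m)+O(m)=o(p(m))$. Each class is therefore asymptotic to $p(m)/4$. As $p(n+2)\sim p(n)$, Theorem~\ref{th:gl} follows.\qed

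\section{The range of $w_\fso$}

Both $W_\fgl$ and $W_\fso$ vanish for odd $u$, so from now on $u\ge2$ is even. For $D\in B_{\ell,u}$ of degree $n$ we have $u+\ell+1=n+2$. By~\eqref{eq:compare}, $W_\fso(D)$ has length at most $\ell+1$, and at most $\ell$ if $W_\fgl(D)=0$. With Lemma~\ref{le:sigma}, this proves part~1 of Theorem~\ref{th:so}.

\subsection{Planar terms}
Let $\varphi$ be a linear function on the span of the monomials in $t_0,t_2,\dots$ of weight $u$ and length~$F$. We encode it by the polynomial
$$
\widehat\varphi(\xi_1,\dots,\xi_F)=\varphi\bigl\langle(\xi_1z_1+\dots+\xi_Fz_F)^u\bigr\rangle .
$$
This identifies the functions $\varphi$ with the symmetric polynomials in $\xi_1^2,\dots,\xi_F^2$ of degree $u$ in~$\xi$.

\begin{proposition}\label{pr:planar}
Let $F=\ell+1\ge3$. The function $\varphi$ vanishes on the parts of length $F$ of all $W_\fso(D)$, $D\in B_{\ell,u}$, if and only if $\widehat\varphi$ is divisible by
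$$
\Pi_F=\prod_{\pm}(\xi_1\pm\xi_2\pm\dots\pm\xi_F).
$$
Such functions form a space of dimension $p\bigl((u-2^{F-1})/2;F\bigr)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:range}, the parts of length $F$ of the $W_\fgl(D)$ are all the $\langle\Phi\rangle$ with $\Phi$ translation invariant. The condition $\varepsilon=0$ can be met by adding a multiple of $\langle(z_1-z_2)^u\rangle$. By~\eqref{eq:compare}, the same description holds for $W_\fso$ once the odd $t_k$ are set to zero.

Translation invariant polynomials of degree $u$ are spanned by the powers $(\sum\xi_az_a)^u$ with $\sum\xi_a=0$. So the condition on $\varphi$ is that $\widehat\varphi$ vanish on the hyperplane $\sum\xi_a=0$. Since $\widehat\varphi$ is even in each variable, this means that $\Pi_F$ divides it. For $F\ge3$ the polynomial $\Pi_F$, of degree $2^{F-1}$, is itself symmetric and even in each variable. This gives the dimension.
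\end{proof}

The monomials with $\text{weight}+\text{length}=n+2$ and with length at most $2$ or weight $0$ number $O(n)$. So the map $P_n\to R_{n+2}/R_{n+1}$ defined by $w_\fso$ has rank
\begin{equation}\label{eq:rank}
q(n+2)-\rho(n)+O(n).
\end{equation}

\subsection{Diagrams with a prescribed leading term}
We need the following theorem of Mohar~\cite{Mo} and of Seymour and Thomas~\cite{ST}.

\begin{quote}
\emph{For every closed surface $\Sigma$ there is a number $r$ with the following property. Let a simple $3$-connected graph be embedded in $\Sigma$ so that every noncontractible closed curve meets it in at least $r$ points. Then any cellular embedding of this graph in a closed surface either has the same facial cycles or has fewer faces.}
\end{quote}

It plays here the role that Whitney's theorem plays in~\cite{Da}. We also treat the legs of a diagram as a polynomial on the homology of a cubic graph, as in~\cite{MO,Ku}.

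\begin{lemma}\label{le:lead}
There is a number $F_0\ge11$ such that the following holds for all $F\ge F_0$ and all even $u\ge2$. Let $Q$ be a combination of monomials of weight $u$ and length~$F$.

(a) Let $Q\in\C[t_0,t_2,\dots]$, $c\in\{1,2,3\}$ and $\ell=F-1+c$. Then there is $D\in B_{\ell,u}$ such that $W_\fso(D)-Q$ and $W_\fgl(D)$ have length less than~$F$.

(b) Let $Q\in\C[t_0,t_1,\dots]$, $\partial Q=0$, $h\ge1$ and $\ell=F-1+2h$. Then there is $D\in B_{\ell,u}$ such that $W_\fgl(D)-Q$ has length less than $F$, and $W_\fso(D)$ has length at most $\ell+1-\min(2h,4)$.
\end{lemma}

\begin{proof}
\emph{The graphs.} Let $\Sigma$ be the nonorientable surface with $c\le3$ crosscaps or the orientable surface of genus $h\le3$. The dual graph of a simplicial triangulation of $\Sigma$ is simple, cubic and $3$-connected. If the triangulation is fine enough, this graph satisfies the hypothesis of the quoted theorem. Replacing a vertex by a small triangle preserves all these properties and adds one face. So for every $F$ greater than or equal to some $F_0$, each of the six surfaces carries a cubic graph $\Gamma$ with $F$ faces for which the conclusion of the theorem holds. By Euler's formula, $\Gamma$ has the required number $\ell$ of loops.

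Orient the edges of~$\Gamma$. Attaching $k$ legs to an edge inserts $(\ad X)^k$ in it. So a homogeneous polynomial $f$ of degree $u$, in variables indexed by the edges, defines an element $D\in B_{\ell,u}$.

Consider a state of $\Gamma$ and choose a direction on each of its faces. Each face $a$ carries one summation index, and so one eigenvalue $z_a$ of~$X$. The eigenvalue of $\ad X$ on an edge is the coefficient of that edge in the cycle $\sum z_a\,[a]$, where $[a]$ is the boundary walk of the face. The state therefore contributes a nonzero constant times $\langle f(\sum z_a[a])\rangle$.

States with the same faces as the embedding in $\Sigma$ differ from each other by flips, so their contributions are equal. All other states have fewer than $F$ faces.

\emph{Proof of (a).} As $\Sigma$ is nonorientable, the cycles $[a]$ are linearly independent. So $f(\sum z_a[a])$ is an arbitrary polynomial of degree $u$ in $z_1,\dots,z_F$, and we can make the part of length $F$ of $W_\fso(D)$ equal to~$Q$. The states for $\fgl$ are orientable, so they all have fewer than $F$ faces.

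\emph{Proof of (b) for $h\le3$.} Orient the faces coherently. Then $f(\sum z_a[a])$ is an arbitrary translation invariant polynomial of degree~$u$. The embedding gives two $\fgl$ states, mirror images of each other. They contribute equally, since $u$ and the number of vertices of $\Gamma$ are even. So we can make the part of length $F$ of $W_\fgl(D)$ equal to~$Q$. The length of $W_\fso(D)$ is at most $F=\ell+1-2h$.

\emph{Proof of (b) for $h\ge4$.} We first compare the scalars of two-pole diagrams for the two series. Take a combination of such diagrams with $L$ loops whose $\fgl$ scalar is a polynomial $K(x_i,x_j)$ of length at most $L$ in the~$t_k$. We claim that its scalar on the root vector $X_{ij}\in\fso(N)$, $j\ne i,\bar i$, is a polynomial in $x_i,x_j,t_0,t_2,\dots$ of length at most $L$, and of length less than $L$ if that of $K$ is less than~$L$.

To see this, put $X_{ij}$ and $X_{ji}$ on the poles and use~\eqref{eq:compare}. The $\fgl$ value is $K(x_i,x_j)+K(-x_j,-x_i)$. A state with the poles on different faces contributes zero, since $\tr(X_{ij}X^k)=0$. A state with at most $L$ faces and both poles on one face contributes a multiple of $\tr(X_{ij}X^kX_{ji}X^m)$, which is a polynomial in $x_i,x_j$, times a monomial of length at most $L-1$. This proves the claim.

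By~\eqref{eq:span} we may assume that $Q=\sum_{i,j}v^{2e+2}M_{k_1}\cdots M_{k_{F-2}}$. Group the $M_k$ with odd $k$ in pairs and replace each pair by $O_{ab}$. This changes only terms of length less than~$F$. Group the factors $M_0=N$ in pairs as well, leaving at most one single. Since $F-2\ge9$, we now have at least four factors of the form $O_{ab}$, $N^2$, or $M_k$ with even $k\ge2$.

By Lemma~\ref{le:gen}, each such factor can be realized with any even number of loops in excess of its length. Distribute $2h$ extra loops so that four of them receive at least two each. Composing and joining the poles gives $D\in B_{\ell,u}$ with the required $\fgl$ value.

By the claim, the $\fso$ scalar of the composition has length at most $(\ell-1)-4$. The operator vanishes on the Cartan subalgebra, so its trace is half the sum of the scalars over $i$ and $j\ne i,\bar i$. This summation increases the length by at most~$2$. So $W_\fso(D)$ has length at most $\ell-3$.
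\end{proof}

\begin{lemma}\label{le:cancel}
In part (a) of Lemma~\ref{le:lead}, the element $D$ can be chosen so that $W_\fgl(D)$ has length less than~$F_0$.
\end{lemma}

\begin{proof}
The longest component of $W_\fgl(D)$ is killed by $\partial$ and has length $F'=\ell+1-2h<F$ for some~$h$. Thus $2h\ge c+1$. If $F'\ge F_0$, subtract from $D$ the element of $B_{\ell,u}$ that part~(b) provides for this component. This decreases the length of $W_\fgl(D)$. As $c\le3$, it changes $W_\fso(D)$ only in lengths at most
$$
\ell+1-\min(2h,4)\le\ell-c=F-1 .
$$
Repeat until the length of $W_\fgl(D)$ is less than~$F_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:so} and Corollary~\ref{co:common}}
By Proposition~\ref{pr:ladder}, inserting the ladders with one and three loops multiplies $W_\fso$ by
$$
c_1^\fso=N-2,\qquad c_3^\fso=\tfrac18(N^3-9N^2+54N-104),
$$
and multiplies $W_\fgl$ by polynomials in $N=t_0$. The point is that $c_3^\fso(2)=-3\ne0$.

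Fix $\ell$ and $u$ with $\ell+u-1=n$. Consider a monomial $t_0^at_\lambda$ of weight $u$ and length at most~$\ell$, where $t_\lambda$ is a product of $F\ge F_0$ variables $t_k$ with even $k\ge2$. Then $\ell+1-F-a\ge1$, so we can write
$$
\ell+1-F-a=c+3b,\qquad c\in\{1,2,3\},\quad b\ge0 .
$$
Take the element of $B_{F-1+c,u}$ that Lemma~\ref{le:cancel} provides for $Q=t_\lambda$. In each of its diagrams insert $a$ ladders with one loop and $b$ ladders with three loops. The result is an element $D_{a,\lambda}\in B_{\ell,u}$ with
$$
W_\fso(D_{a,\lambda})=(t_0-2)^a\,c_3^\fso(t_0)^b\,\bigl(t_\lambda+\text{terms of length less than }F\bigr).
$$

These polynomials are linearly independent. Indeed, given a nontrivial relation, let $F$ be the largest number of factors among the $t_\lambda$ involved, and fix one $t_\lambda$ with $F$ factors. Regard the relation as a polynomial in $t_2,t_4,\dots$ over $\C[t_0]$. The coefficient of $t_\lambda$ gives a nontrivial relation among the polynomials $(t_0-2)^ac_3^\fso(t_0)^b$ for distinct~$a$. This is impossible, because they vanish at $t_0=2$ to distinct orders.

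Let $E$ be the span of the $D_{a,\lambda}$. Then $W_\fso$ is injective on~$E$. The only monomials of weight $u$ and length at most $\ell$ that we have omitted are those with fewer than $F_0$ factors other than~$t_0$, and there are $O(n^{F_0})$ of them.

By Lemma~\ref{le:cancel}, every monomial occurring in $W_\fgl(E)$ also has fewer than $F_0$ factors other than~$t_0$. It has weight $u$ and length at most $\ell+1$. So $\dim W_\fgl(E)=O(n^{F_0})$.

It follows that $W_\fso(E\cap\ker W_\fgl)$ has codimension $O(n^{F_0})$ in the span of the monomials of weight $u$ and length at most~$\ell$. Now sum over $u$, allow for the $n+2$ monomials of weight~$0$, and apply Lemma~\ref{le:sigma}. This proves part~2 with $\kappa=F_0+1$.

By part~2, $w_\fso(P_n)\cap R_{n+1}$ has codimension $O(n^\kappa)$ in $R_{n+1}$. Together with~\eqref{eq:rank}, this gives the codimension in part~3.

We estimate $\rho(n)$. Its nonzero terms have $2^{F-1}\le n+2$, and each is at most $(n+1)^F$. For a lower bound choose $F\equiv n\pmod2$ with $n/16<2^{F-1}\le n/4$. For large $n$ the corresponding term is $p(m;F)$ with $m\ge n/4$, and $p(m;F)\ge m^{F-1}/(F!\,(F-1)!)$. Both bounds are $n^{(1+o(1))\log_2n}$. This completes the proof of Theorem~\ref{th:so}.

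Finally, a function $\varphi\circ w_\fso$ on $P_n$ is induced from $w_\fgl$ exactly when $\varphi$ vanishes on $w_\fso(P_n\cap\ker w_\fgl)$. So Corollary~\ref{co:common} follows from parts~1 and~2 and from~\eqref{eq:rank}.\qed

\begin{remark}\label{re:six}
The error term in part~2 cannot be dropped. Since $\fso(6)\cong\fsl(4)$, the specialization to $\fso(6)$ vanishes on $w_\fso(P_n\cap\ker w_\fgl)$. The Casimir elements $C_2,C_4,C_6$ of $\fso(6)$ are algebraically independent. So the codimension in part~2 is at least a positive constant times~$n^3$.
\end{remark}

\section{Computations}

The table compares formula~\eqref{eq:gldim} with the dimensions found by Kneissler~\cite{Kn}.
$$
\begin{array}{c|ccccccccccc}
n&2&3&4&5&6&7&8&9&10&11&12\\\hline
\dim P_n&1&1&2&3&5&8&12&18&27&39&55\\
\dim w_\fgl(P_n)&1&1&2&3&5&8&11&16&22&30&40
\end{array}
$$
For $n\le11$ the last row agrees with the numbers of primary group factors listed in \cite[Table~2]{LST2}. It also shows that $w_\fgl$ is injective on $P_n$ for $n\le7$. So the elements of $\ker w_\fgl$ found in~\cite{KY} in degrees $6$ and $7$ are not primitive.

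The first of the relations counted by $\rho(n)$ appears for $n=5$, with $F=3$ and $u=4$. It says that for $D\in B_{2,4}$ the part of length $3$ of $W_\fso(D)$ is a multiple of
$$
\langle(z_1-z_2)^4z_3^0\rangle=2t_0^2t_4+6t_0t_2^2 .
$$

Theorem~\ref{th:so} also gives the order of growth on the whole of $A_n$:
$$
\dim w_\fso(A_n)=n^{O(1)}e^{\pi\sqrt{n/3}},\qquad
\dim w_\fso(A_n\cap\ker w_\fgl)=n^{O(1)}e^{\pi\sqrt{n/3}} .
$$
The lower bounds come from~$P_n$. For the upper bound, $\chi$ identifies $A_n$ with the space of all open diagrams of degree~$n$, and $W_\fso$ is multiplicative under disjoint union. A component consisting of one edge has value $t_2$. Any other component with nonzero value has weight and length at most its degree. So the values lie in the span of the monomials $t_2^jt_0^at_\lambda$ with $j,a\le n$ and $t_\lambda$ of weight at most~$n$. There are at most $(n+1)^3p([n/2])$ of these.

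\section*{Concluding remarks and perspectives}
\begin{itemize}
\item We have not computed $\kappa$, and we have not found the remaining $O(n^\kappa)$ relations among the values of $w_\fso$. For $\fgl$, the only relation beyond the symmetries comes from $\fgl(1|1)$. Do all the remaining relations for $\fso$ come from small Lie superalgebras, from the exceptional isomorphisms and from surfaces with few faces?

\item On the whole of $A_n$ we know the dimension of the range only up to a polynomial factor. What are the relations among products of primitive values?

\item By Theorems~\ref{th:so} and~\ref{th:gl}, all specializations of $w_\fgl$ and $w_\fso$ together detect a space of dimension $(\frac14+o(1))\,p(n)$ in~$P_n^*$. An asymptotically better lower bound for $\dim P_n$ needs weight systems of another origin.
\end{itemize}

\appendix
\section{Vogel's ladders}

The insertions used above are, up to normalization, the elements $x_L$ of Vogel's algebra~\cite{Vo}, and their values are known. We recall the computation in our normalization.

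Let $\fg$ be $\fgl(N)$ or $\fso(N)$ with the form $\tr(YZ)$, and let $\Psi=\sum\ad e_\alpha\otimes\ad e^\alpha$. The partial trace over the second factor,
$$
\Lambda_L(X)=\Tr_2\bigl((1\otimes\ad X)\Psi^L\bigr),
$$
is the operator of a connected diagram with three legs and $L$ loops.

\begin{proposition}\label{pr:ladder}
For odd $L$ we have $\Lambda_L(X)=c_L^\fg\ad X$, where
$$
c_L^\fgl=N^L+2^{L-1}N\,\frac{2N^{L-1}+N^2-3}{N^2-1},
$$
$$
c_1^\fso=N-2,\qquad c_3^\fso=\frac{N^3-9N^2+54N-104}8 .
$$
So replacing a trivalent vertex by this diagram multiplies the value by $c_L^\fg$. The polynomial $c_L^\fgl$ is odd and of degree~$L$. Its linear coefficient is $2$ for $L=1$ and $3\cdot2^{L-1}$ for $L\ge3$.
\end{proposition}

\begin{proof}
The trilinear form $\tr(\Lambda_L(X)(Y)\,Z)$ vanishes if one argument is central, and it is invariant under all isometric automorphisms of~$\fg$. By the first fundamental theorem for $GL(N)$ and $O(N)$, on traceless matrices it is a combination of $\tr(XYZ)$ and $\tr(XZY)$. Invariance under $\theta$ for $\fgl(N)$, and the identity $\tr(XZY)=-\tr(XYZ)$ for $\fso(N)$, make it a multiple of $\tr([X,Y]Z)$. Hence
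$$
\Tr\Psi^{L+1}=\sum_\alpha\Tr\bigl(\ad e_\alpha\,\Lambda_L(e^\alpha)\bigr)=c_L^\fg\sum_\alpha\Tr(\ad e_\alpha\ad e^\alpha).
$$
The last sum equals $2N(N^2-1)$ for $\fgl(N)$ and $N(N-1)(N-2)/2$ for $\fso(N)$.

The classical decomposition of $\fg\otimes\fg$, see e.g.~\cite[Ch.~9 and~10]{Cv}, gives the nonzero eigenvalues of $\Psi$ and their multiplicities:
$$
\begin{array}{c|c}
\multicolumn{2}{c}{\fgl(N)}\\\hline
2&N^2(N-1)(N+3)/4\\
-2&N^2(N+1)(N-3)/4\\
-N&2(N^2-1)\\
-2N&1\\
&
\end{array}
\qquad
\begin{array}{c|c}
\multicolumn{2}{c}{\fso(N)}\\\hline
1&N(N+1)(N+2)(N-3)/12\\
-2&N(N-1)(N-2)(N-3)/24\\
(4-N)/2&(N-1)(N+2)/2\\
(2-N)/2&N(N-1)/2\\
2-N&1
\end{array}
$$
Substituting them into $\Tr\Psi^{L+1}$ gives the stated values.
\end{proof}

\end{document}
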